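\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\inv}{inv}
\newcommand\F{\mathbb F}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde S}
\newcommand\SW{{}^S\tilde W}
\newcommand\SAdm{{}^S\mathrm{Adm}}
\newcommand\vp{\varpi}
\newcommand\ep{\epsilon}
\newcommand\pc{\preceq}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{A Short Proof of Shimada's Theorem on Basic Loci of Positive Coxeter Type for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
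\maketitle

\begin{abstract}
Shimada \cite{Shi24} classified the cocharacters of $\GL_n$ of positive Coxeter type. He also showed that the $\J$-strata of the associated basic affine Deligne-Lusztig varieties are products of Deligne-Lusztig varieties of Coxeter type with affine spaces.
We give a short proof, in which the computation of individual Ekedahl-Oort strata is replaced by an estimate for cyclic words and a count of folds in galleries.
We also correct the classification, from which two cocharacters of $\GL_3$ were missing.
\end{abstract}

\section{Introduction}
Affine Deligne-Lusztig varieties \cite{Rapoport05} are group-theoretic models for the special fibers of Rapoport-Zink spaces. Explicit descriptions of them lead to explicit descriptions of basic loci in Shimura varieties.

Fix a non-archimedean local field $F$ with residue field $\F_q$ and uniformizer $\vp$.
Write $L$ for its completed maximal unramified extension, $\cO$ for the ring of integers of $L$, and $\sigma$ for the Frobenius.
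Let $G=\GL_n$ and $K=G(\cO)$.
A dominant cocharacter is a sequence of integers $\mu=(\mu_1\geq\cdots\geq\mu_n)$, and $\pc$ is the dominance order.
We put
$$m=\mu_1+\cdots+\mu_n,\qquad \tau=\begin{pmatrix}0&\vp\\ 1_{n-1}&0\end{pmatrix},\qquad b=\tau_\mu=\tau^m.$$
Our object is the basic closed affine Deligne-Lusztig variety
$$X_{\pc\mu}(b)=\{gK\in G(L)/K\mid g^{-1}b\sigma(g)\in K\vp^{\mu'}K\text{ for some dominant }\mu'\pc\mu\},$$
on which the group $\J=\{j\in G(L)\mid j^{-1}b\sigma(j)=b\}$ acts.

This variety has two natural decompositions, the Ekedahl-Oort stratification and the $\J$-stratification of Chen and Viehmann \cite{CV18}.
In the cases of Coxeter type \cite{GH15,GHN22}, the Ekedahl-Oort strata are disjoint unions of classical Deligne-Lusztig varieties, and G\"ortz \cite{Gortz19} identified these pieces with the $\J$-strata.
Shimada \cite{Shi23,Shi24} extended this picture to the pairs $(\GL_n,\mu)$ of positive Coxeter type (see \S\ref{LP}).
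We give a new proof of his theorem, in the following corrected form.
Put $\omega_k=(1^k,0^{n-k})$, where exponents indicate repetition.

\begin{theo}[See Theorem \ref{classification theorem} and Theorem \ref{geometric structure}]
\label{main}
For a dominant cocharacter $\mu$, conditions (i) and (ii) below are equivalent.
\begin{enumerate}[(i)]
\item $(\GL_n,\mu)$ is of positive Coxeter type.
\item Modulo $\Z\omega_n$, either $\mu=0$ or $\mu$ occurs in the list
\begin{align*}
&\omega_1,\quad \omega_{n-1}, &(n\geq 1),\\
&\omega_1+\omega_{n-1},\quad \omega_2,\quad 2\omega_1,\quad \omega_{n-2},\quad 2\omega_{n-1},\\
&\omega_2+\omega_{n-1},\quad 2\omega_1+\omega_{n-1},\quad \omega_1+\omega_{n-2},\quad\omega_1+2\omega_{n-1}, &(n\geq 3),\\
&\omega_3,\quad\omega_{n-3}, &(n=6,7,8),\\
&3\omega_1,\quad 3\omega_{n-1}, &(n=3,4,5),\\
&\omega_1+\omega_2,\quad\omega_3+\omega_4, &(n=5),\\
&4\omega_1,\quad 4\omega_2,\quad 3\omega_1+\omega_2,\quad \omega_1+3\omega_2,\quad 5\omega_1,\quad 5\omega_2, &(n=3),\\
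&k\omega_1\quad (k>0), &(n=2).
\end{align*}
\end{enumerate}
When they hold, $X_{\pc\mu}(b)$ is a disjoint union of locally closed pieces, each universally homeomorphic to the product of a Deligne-Lusztig variety of Coxeter type with an affine space. These pieces are exactly the $\J$-strata of $X_{\pc\mu}(b)$.
\end{theo}

The cocharacters $5\omega_1$ and $5\omega_2$ for $n=3$ are absent from the lists in \cite{Shi23,Shi24}.
Remark \ref{correction} shows directly that they must be added.
Apart from this, Theorem \ref{main} is the main theorem of \cite{Shi24}.
That paper also obtains closure relations for many $\mu$. They are not part of this theorem, and we do not treat them.

The original proof determines the non-empty Ekedahl-Oort strata family by family.
For superbasic $b$ it rests on \cite{Shi23}, which uses extended semi-modules and crystal bases.
For the other $b$ it follows explicit reduction paths and applies the method of \cite{Gortz19}.
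Parts of the theorem are now covered by more general results.
Schremmer, Shimada and Yu \cite{SSY23} obtain the product structure at Iwahori level (see also \cite{HNY22,NSY25}), and Schremmer and Viehmann \cite{SV25} study the Ekedahl-Oort strata in depth less than $2$.
Shimada describes the $\J$-strata with parahoric stabilizer for minuscule $\mu$ in \cite{Shi26a}, and treats Coxeter type at any parahoric level in \cite{Shi26b}.
As far as we know, the full classification and the identification of the $\J$-strata for the whole list have been proved only by the original method.

Our proof requires neither a list of the non-empty strata nor an explicit reduction path.
For the classification, we encode an Ekedahl-Oort element by cyclic words whose letters are the entries of a cocharacter.
Only two configurations of words obstruct the positive Coxeter condition, and a simple estimate excludes both for the cocharacters in (ii).
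For the geometry, the main point is a lower bound for dimensions. Every non-empty intersection of an Iwahori level variety $X_w(b)$ with a Schubert cell has, at each point, dimension at least
$$\tfrac12\bigl(\ell(w)+\gcd(m,n)-\cyc(w)\bigr),$$
where $\cyc(w)$ is the number of cycles of the finite part of $w$.
For the elements that concern us, this number equals $\dim X_w(b)$.
Hence an irreducible component meets only one Schubert cell.
This shows both that the component lies in one $\J$-stratum and that it is a product.
Two short finite checks remain, namely the table in \S\ref{the list} and Lemma \ref{heights determine}.

The results we quote are the Ekedahl-Oort decomposition, Propositions \ref{spherical} and \ref{reduction}, and Theorems \ref{minimal} and \ref{empty}. All of them are published results on general reductive groups.
Nothing from \cite{Shi23,Shi24,SSY23} is assumed, and ideas taken from these papers are credited where they occur.

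We fix notation and state the quoted results in \S\ref{preliminaries}.
The classification is proved in \S\ref{classification}.
We describe the irreducible components at Iwahori level in \S\ref{flag}, and identify their images with the $\J$-strata in \S\ref{grassmannian}.

\section{Preliminaries}
\label{preliminaries}
We assume $n\geq2$, the case $n=1$ being trivial.
All varieties are replaced by their perfections, so that universal homeomorphisms become isomorphisms.

\subsection{Notation}
Extend the standard basis $e_1,\ldots,e_n$ of $L^n$ by $e_{i+n}=\vp e_i$, and put $\Lambda_i=\sum_{k\geq i}\cO e_k$.
The Iwahori subgroup $I$ is the common stabilizer of the $\Lambda_i$.
We identify $gK$ with the lattice $g\Lambda_1$.

The Iwahori-Weyl group $\tW$ is the group of bijections $w$ of $\Z$ with $w(i+n)=w(i)+n$. It embeds in $G(F)$ by $we_i=e_{w(i)}$.
Thus $\tau(i)=i+1$, and $\vp^\lambda(i)=i+n\lambda_i$ for $1\le i\le n$.
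The simple reflection $s_a$, for $a\in\Z/n$, exchanges $a$ and $a+1$.
Let $\tS=\{s_0,\ldots,s_{n-1}\}$ and $S=\tS\setminus\{s_0\}$, and let $W_a$ and $W_0$ be the groups they generate.
We write $\ell$ for the length and $\le$ for the Bruhat order.

We identify $\Z/n$ with $\{1,\ldots,n\}$.
Let $p(w)\in W_0$ be the permutation of $\Z/n$ induced by $w$.
Its orbits are the \emph{cycles} of $w$, and $\cyc(w)$ is their number.
An \emph{arc} is a set of consecutive elements of a cycle.
Multiplying $w$ by a reflection either joins two cycles or splits one.
Throughout,
$$d=\gcd(m,n).$$
The cycles of $b$ are the $d$ residue classes modulo $d$.

For $w\in W_ab$, let $\supp_\sigma(w)$ be the set of $s_a$ such that some $s_{a'}$ with $a'\equiv a\pmod d$ occurs in a reduced expression of $wb^{-1}$.
We call $w$ \emph{$\sigma$-Coxeter} if the indices in such an expression are distinct modulo $d$.
Finally put $\theta(g)=b\sigma(g)b^{-1}$. Then $\theta(I)=I$, and $\J$ is the group of fixed points of $\theta$.

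\subsection{Affine Deligne-Lusztig Varieties}
For $g,h\in G(L)$, define $\inv(g,h)\in\tW$ by $g^{-1}h\in I\inv(g,h)I$. We often write $g$ for the point $gI$.
For $w\in W_ab$ put
$$X_w(b)=\{g\in G(L)/I\mid \inv(g,b\sigma(g))=w\}.$$
Let $\SW$ be the set of $w$ with $w^{-1}(1)<\cdots<w^{-1}(n)$, that is, the set of minimal representatives for $W_0\backslash\tW$.
Let $\SAdm(\mu)$ consist of those $w\in\SW$ with $w\le\vp^{v\mu}$ for some $v\in W_0$.
If $w=\vp^{\mu'}y\in\SW$ with $y\in W_0$, then $\mu'$ is dominant and $w\le\vp^{\mu'}$.
Since the Bruhat order induces the dominance order on dominant translations and on $W_0\backslash\tW/W_0$, this element lies in $\SAdm(\mu)$ exactly when $\mu'\pc\mu$.

Let $\pi\colon G(L)/I\to G(L)/K$ be the projection. The Ekedahl-Oort decomposition \cite[Theorem 3.2.1]{GH15} reads
\begin{equation}
\label{EO}
X_{\pc\mu}(b)=\bigsqcup_{w\in\SAdm(\mu)_0}\pi(X_w(b)),
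\end{equation}
where $\SAdm(\mu)_0$ is the set of $w\in\SAdm(\mu)$ with $X_w(b)\neq\emptyset$.

\begin{prop}[{\cite[Proposition 2.2.1]{GH15}}]
\label{spherical}
Let $w\in W_ab$ with $\supp_\sigma(w)\ne\tS$. Let $P\supseteq I$ be the parahoric subgroup of type $\supp_\sigma(w)$, and put $Y=X_w(b)\cap P/I$.
Then $Y$ is a classical Deligne-Lusztig variety, of dimension $\ell(w)$, and $X_w(b)$ is the disjoint union of the open and closed subsets $jY$ for $j\in\J/\J\cap P$.
\end{prop}

If $w$ is moreover $\sigma$-Coxeter, then $Y$ is of Coxeter type, and in particular irreducible \cite{Lusztig76}. For $w=b$ it is a point.

\subsection{The $\J$-stratification}
Two lattices $gK$ and $hK$ belong to the same \emph{$\J$-stratum} if $Kj^{-1}gK=Kj^{-1}hK$ for every $j\in\J$.
The $\J$-strata of $X_{\pc\mu}(b)$ are its non-empty intersections with these strata.
The group $\J$ permutes the strata.

We call the lattices $j\Lambda_1$, for $j\in\J$, \emph{rational}.
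Since $\tau\in\J$, every $\Lambda_i$ is rational.
For a rational lattice $\Lambda$, the lengths of $M/(M\cap\Lambda)$ and $\Lambda/(M\cap\Lambda)$ depend only on the stratum of $M$.
Hence so do the lattices
$$M^+=\bigcap_{\Lambda\supseteq M\text{ rational}}\Lambda,\qquad M^-=\sum_{\Lambda\subseteq M\text{ rational}}\Lambda.$$
Lattices of this kind are familiar from \cite{VW11,CV18}.

\subsection{Deligne-Lusztig Reduction Method}
\begin{prop}[{\cite[Corollary 2.5.3]{GH10} and its proof}]
\label{reduction}
Let $w\in W_ab$ and $s\in\tS$ with $sw<w$.
For $g\in X_w(b)$, let $g_1$ be the unique point with $\inv(g,g_1)=s$ and $\inv(g_1,b\sigma(g))=sw$.
\begin{enumerate}[(i)]
\item If $\ell(sws)=\ell(w)$, then $g\mapsto g_1$ is an isomorphism $X_w(b)\to X_{sws}(b)$.
\item If $\ell(sws)=\ell(w)-2$ and $X_{sw}(b)=\emptyset$, then $g\mapsto(g_1,g)$ identifies $X_w(b)$ with the $\A^1$-bundle $\{(g_1,g)\mid g_1\in X_{sws}(b),\ \inv(g_1,g)=s\}$ over $X_{sws}(b)$.
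\end{enumerate}
Both maps are $\J$-equivariant.
\end{prop}

If $sws\neq w$ and $\ell(sws)\le\ell(w)$, then $sw<w$ or $ws<w$.
So when the two lengths are equal, (i) applies to $w$ or to $sws$.

\begin{theo}[{\cite[Theorem 2.10]{HN14}}]
\label{minimal}
Every element of $\tW$ can be brought to an element of minimal length in its conjugacy class by a sequence of conjugations by simple reflections, none of which increases the length.
\end{theo}

\subsection{Length Positive Elements}
\label{LP}
For $w\in\tW$ and $i,j\in\Z/n$ put
$$\ell_w(i,j)=\Bigl\lfloor\frac{w(i)-w(j)}{n}\Bigr\rfloor-\Bigl\lfloor\frac{i-j}{n}\Bigr\rfloor.$$
This is independent of the lifts of $i$ and $j$, and antisymmetric.
If $w=u\vp^\lambda$ with $u\in W_0$, and $\alpha$ is the root $\chi_{ij}$, it equals $\langle\alpha,\lambda\rangle+\delta^+(\alpha)-\delta^+(u\alpha)$, where $\delta^+$ is the indicator function of the positive roots.
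So Schremmer's set of length positive elements \cite{Schremmer22} is
$$\LP(w)=\{v\in W_0\mid \ell_w(v(i),v(j))\geq0\text{ for }1\le i<j\le n\}.$$
Since $w(i)-w(j)$ and $i-j$ both run through all residues as $j$ does, we have
\begin{equation}
\label{displacement}
\sum_{j\in\Z/n}\ell_w(i,j)=w(i)-i-m\qquad(w\in W_ab).
\end{equation}

An element $w$ \emph{has positive Coxeter part} if $v^{-1}p(w)v$ is a product of distinct elements of $S$ for some $v\in\LP(w)$.
The pair $(G,\mu)$ is \emph{of positive Coxeter type} if this holds for all $w\in\SAdm(\mu)_0$.
As in \cite{SSY23}, the product need not involve all of $S$. The definition in \cite{Shi24} must be read in the same way, since central $\mu$ are allowed there.

We use the non-emptiness criterion of \cite{GHN15} in the following form, which was conjectured by Lim \cite{Lim23}.

\begin{theo}[{\cite[Proposition 5]{Schremmer24}}]
\label{empty}
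For $w\in W_ab$, the variety $X_w(b)$ is empty if and only if $\supp_\sigma(w)=\tS$ and $v^{-1}p(w)v$ lies in a proper standard parabolic subgroup of $W_0$ for some $v\in\LP(w)$.
\end{theo}

An \emph{inversion} of $w$ is a pair of integers $i<j$ with $w(i)>w(j)$.
For residues $i,j$, write $i\lhd_wj$ if $(i,j)$ lifts to an inversion, or equivalently if $\ell_w(i,j)>0$.
This is a strict partial order on $\Z/n$. We have $v\in\LP(w)$ exactly when $v(1),\ldots,v(n)$ is a linear extension of it (compare \cite{Lim23}).

Let $\Gamma_w$ be the directed graph whose vertices are the cycles of $w$, with an arrow $A\to B$ if $A\ne B$ and $i\lhd_wj$ for some $i\in A$ and $j\in B$.
A total order on a cycle is \emph{unimodal} if all its initial segments are arcs.
We call $w$ \emph{unimodal} if $\Gamma_w$ has no arrows and each cycle has a unimodal order extending $\lhd_w$.
The permutation $p(w)$ carries $\lhd_w$ to the opposite of $\lhd_{w^{-1}}$.
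Hence $\Gamma_{w^{-1}}$ is opposite to $\Gamma_w$, and $w^{-1}$ is unimodal whenever $w$ is.

\begin{lemm}
\label{graph}
Let $w\in W_ab$.
\begin{enumerate}[(i)]
\item If $\Gamma_w$ is strongly connected, then $X_w(b)\ne\emptyset$.
\item If $X_w(b)\neq\emptyset$, then each arrow of $\Gamma_w$ lies on a directed circuit.
\item If $X_w(b)\neq\emptyset$, then $w$ has positive Coxeter part if and only if it is unimodal.
\end{enumerate}
\end{lemm}
\begin{proof}
The second condition in Theorem \ref{empty} says that some non-empty proper union $U$ of cycles receives no arrow from its complement. This gives (i).

Suppose that an arrow $A\to B$ lies on no circuit.
The cycles from which $A$ can be reached, including $A$ itself, form such a set $U$, and $B\not\subseteq U$.
By (\ref{displacement}),
$$\sum_{i\in U}(w(i)-i-m)=\sum_{i\in U,\ j\notin U}\ell_w(i,j)>0.$$
Hence $w^k\neq b^k$ for all $k>0$.
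If $\supp_\sigma(w)$ were a proper subset of $\tS$, it would generate a finite group normalized by $b$, and we would have $w^k=b^k$ for some $k>0$.
So $X_w(b)=\emptyset$ by Theorem \ref{empty}. This proves (ii).

A permutation of $\{1,\ldots,n\}$ is a product of distinct simple reflections if and only if each of its cycles is an interval on which the usual order is unimodal.
So a unimodal $w$ has positive Coxeter part, as one sees by concatenating the orders on its cycles.
Conversely, if the cycles are intervals in a linear extension of $\lhd_w$, then $\Gamma_w$ has no circuits, and hence no arrows by (ii). This proves (iii).
\end{proof}

\section{Classification}
\label{classification}
\subsection{The Ekedahl-Oort Stratification and Cyclic Words}
A \emph{system of words} is a set of $n$ positions with a permutation $c$ and an integer letter $\lambda_i$ at each position $i$.
The cycles of $c$ are its \emph{words}, and its \emph{content} is the dominant rearrangement of $\lambda$.
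The \emph{weight} of a set of positions is the sum of the corresponding $|\lambda_i|$. We write $\|\lambda\|$ for the total weight.

Order $\Z[[\ep]]$ lexicographically, so that $\ep$ is positive and infinitesimal.
The \emph{value} of a position $i$ is
$$x_i=\sum_{k\geq0}\lambda_{c^k(i)}\ep^k=\lambda_i+\ep x_{c(i)}.$$
A word is \emph{primitive} if its positions have distinct values.

To $w=\vp^\lambda y\in\SW$ we attach the system on $\{1,\ldots,n\}$ with letters $\lambda_i$ and $c=y^{-1}$.
This is the Gessel-Reutenauer correspondence \cite{GR93}. For minuscule $\lambda$, the words go back to Kraft \cite{Kraft75}.

\begin{lemm}
\label{dictionary}
The words of $w\in\SW$ are primitive, $x_1\geq\cdots\geq x_n$, and
$$i\lhd_{w^{-1}}j\iff x_i+1<x_j.$$
Every system of primitive words arises from some $w\in\SW$, and $w$ is unique if there is only one word.
\end{lemm}
\begin{proof}
We have $w^{-1}(i)=c(i)-n\lambda_i$.
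So $w\in\SW$ means that $\lambda$ is dominant and that $c(i)<c(j)$ whenever $i<j$ and $\lambda_i=\lambda_j$.
Iterating, we find for $i<j$ that $x_i\geq x_j$, and that equality forces $c^k(i)<c^k(j)$ for all $k\geq0$.
Equality is therefore impossible if $j=c^t(i)$, as it would give $i<c^t(i)<c^{2t}(i)<\cdots$.

Since $w^{-1}$ increases on $\{1,\ldots,n\}$, the relation $i\lhd_{w^{-1}}j$ means $w^{-1}(i)-w^{-1}(j)>n$.
That is, either $\lambda_j-\lambda_i\geq2$, or $\lambda_j-\lambda_i=1$ and $c(i)>c(j)$.
If $\lambda_i\ne\lambda_j$, then $x_{c(i)}\neq x_{c(j)}$ by periodicity, so $c(i)>c(j)$ is equivalent to $x_{c(i)}<x_{c(j)}$.
This proves the displayed equivalence.

Conversely, given primitive words, number the positions by decreasing value, breaking ties by a fixed ordering of the words. The resulting $\lambda$ and $c$ satisfy the condition above.
For a single word there are no ties, and this numbering is the only possible one.
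\end{proof}

Write $\min A$ and $\max A$ for the extreme values on a word $A$.
Two different words $A,B$ of a system are \emph{linked} if
$$\min A+1<\max B\quad\text{and}\quad\min B+1<\max A.$$
A \emph{zigzag} consists of four positions $i,j,i',j'$ of one word, in this cyclic order, with $\max(x_i,x_{i'})+1<\min(x_j,x_{j'})$.
Both notions are unchanged if we negate all letters or add a constant to them.
On contents, these operations are $\mu\mapsto\mu^*=(-\mu_n,\ldots,-\mu_1)$ and translation by $\Z\omega_n$. We call cocharacters related by them \emph{equivalent}.

\begin{lemm}
\label{obstructions}
Let $w\in\SW\cap W_ab$.
\begin{enumerate}[(i)]
\item If $w$ has exactly two words and they are linked, then $X_w(b)\ne\emptyset$ and $w$ is not unimodal.
\item If $X_w(b)\neq\emptyset$ and $w$ has neither linked words nor a zigzag, then $w$ is unimodal.
\end{enumerate}
\end{lemm}
\begin{proof}
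By Lemma \ref{dictionary}, an arrow $A\to B$ of $\Gamma_{w^{-1}}$ means $\min A+1<\max B$.
So (i) follows from Lemma \ref{graph} (i).

In (ii), suppose that there is an arrow. Then there is a circuit by Lemma \ref{graph} (ii).
Choose $A$ on it with $\min A$ smallest, and let $B'\to B\to A$ be the preceding arrows.
Then $\min A+1\le\min B'+1<\max B$, so $A$ and $B$ are linked. Hence there are no arrows.

Now fix a word. It is the union of two paths from its position $i_0$ of least value to its position $i_1$ of greatest value.
Let $f(i)$ be the running maximum of the values along the path from $i_0$ to $i$.
If $f(i)=x_j>x_i+1$, then $i_0,j,i,i_1$, read in one of the two directions, form a zigzag.
Therefore $x_i\le f(i)\le x_i+1$ for all $i$, and $x_i+1<x_j$ implies $f(i)<f(j)$.
Order the positions by $f$. Ties occur only within one path, and we break them by distance from $i_0$ along it.
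This order extends $\lhd_{w^{-1}}$. It increases along both paths, so it is unimodal.
\end{proof}

\begin{lemm}
\label{peak}
Let $j=c^t(i)$ and $i'=c^{t'}(j)$ with $t,t'\geq1$, and assume $x_j>\max(x_i,x_{i'})+1$.
Then $\sum_{0\le k<t+t'}|\lambda_{c^k(i)}|\geq2$.
In particular, a word $A$ with $\min A+1<\max A$ has weight at least $2$, and a word with a zigzag has weight at least $4$.
\end{lemm}
\begin{proof}
We have $\lambda_j>\lambda_i$ and $\lambda_j>\lambda_{i'}$.
If the sum is at most $1$, then $(\lambda_i,\lambda_j)$ is $(0,1)$ or $(-1,0)$, and the other letters in the sum vanish.
In the first case $x_i=\ep^tx_j>0$, so $x_j=1+\ep^{t'}x_{i'}>1$. Then $x_{i'}>0$, whence $x_j<1+x_{i'}$.
In the second case $x_j=\ep^{t'}x_{i'}<0$, whence $x_i+1=\ep^tx_j>x_j$.
Both conclusions contradict the assumption.
\end{proof}

The primitive words of weight $2$ without negative letters are
$$A_{k,l}=(1,0^{k-1},1,0^{l-1})\quad(0<k<l),\qquad A_{0,l}=(2,0^{l-1})\quad(0<l).$$

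\subsection{Classification}
\label{the list}
\begin{theo}
\label{classification theorem}
Conditions (i) and (ii) of Theorem \ref{main} are both equivalent to the following.
\begin{enumerate}
\item[(iii)] After replacing $\mu$ by an equivalent cocharacter, one of these holds:
\begin{enumerate}[(a)]
\item $n=2$;
\item $n=3$, $\mu_3\geq0$ and $m\le5$;
\item $\|\mu\|\le3$ and $0\le m\le2$;
\item $\|\mu\|=m=3$, and either $n\le5$, or $n\le8$ and $\mu=\omega_3$.
\end{enumerate}
\end{enumerate}
\end{theo}
\begin{proof}
Modulo $\Z\omega_n$, condition (c) describes $0$, $\omega_1$, $\omega_2$, $2\omega_1$, $\omega_1+\omega_{n-1}$, $\omega_2+\omega_{n-1}$ and $2\omega_1+\omega_{n-1}$.
The cocharacters with $\|\mu\|=m=3$ are $\omega_3$, $\omega_1+\omega_2$ and $3\omega_1$.
Up to equivalence, (b) adds $4\omega_1$, $3\omega_1+\omega_2$ and $5\omega_1$.
Thus (iii) is a restatement of (ii).

\medskip
(iii) $\Rightarrow$ (i).
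Each of (a)--(d) passes to dominant $\mu'\pc\mu$.
By Lemmas \ref{graph} (iii) and \ref{obstructions} (ii), it suffices to exclude zigzags and linked words in a system of primitive words whose content $\mu$ satisfies one of (a)--(d).
A zigzag needs $n\geq4$ and $\|\mu\|\geq4$, so there is none.

Suppose that $A$ and $B$ are linked.
Adding the two inequalities shows that one of the words, say $A$, satisfies $\min A+1<\max A$.
So $A$ has length and weight at least $2$, which excludes (a).
We use the following observation.
\begin{itemize}
\item[($*$)] If a word has a negative letter and a value $x_i>1$, then its positive letters have sum at least $2$.
\end{itemize}
Indeed, either $\lambda_i\geq2$, or $\lambda_i=1$ and the next non-zero letter is positive. That letter is at another position, because the word has a negative letter.

If $B=(0)$, then $\max A>1$ and $\min A<-1$.
By ($*$) applied to $A$ and to $-A$, the positive letters and the negative letters of $A$ each have weight at least $2$.
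In case (b) the word $B$ is a single letter. Subtracting it from all letters, we obtain $\mu_1-\mu_2\geq2$ and $\mu_2-\mu_3\geq2$, so $m\geq6$. This excludes (b).

In cases (c) and (d) it follows that $B\ne(0)$. So $B$ has weight $1$, the word $A$ has weight $2$, and all other letters vanish.
After negating the letters if necessary, $B=(1,0^{r-1})$.
Then $\max A>1$, so $A=A_{k,l}$ for some $0\le k<l$ by ($*$). In particular $|m|=3$, and we are in case (d).
The two linking inequalities now read
\begin{align*}
\ep^{r-1}+\ep^{2r-1}+\cdots&<\ep^k+\ep^{k+l}+\cdots,\\
\ep^{l-1}+\ep^{k+l-1}+\cdots&<\ep^r+\ep^{2r}+\cdots.
\end{align*}
The first terms give $k<r<l$.
By the second terms, $k=r-1$ would force $l\le r$, and $r=l-1$ would force $r\le k$.
Hence $k+2\le r\le l-2$, and $n\geq k+l+r\geq3k+6$.
So $n\geq6$. If $\mu=\omega_3$, then $k\geq1$ and $n\geq9$. This contradicts (d).

\medskip
(i) $\Rightarrow$ (iii).
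Assume that (iii) fails.
By Lemmas \ref{graph} (iii), \ref{dictionary} and \ref{obstructions} (i), it suffices to find two linked primitive words $A,B$ of total content $\mu'\pc\mu$.
Up to equivalence we may assume $0\le m\le n/2$.
Let $N$ be the weight of the negative entries of $\mu$, so that $\|\mu\|=m+2N$.
Choose $\mu'$ and $B$ from the table, and let $A$ consist of the remaining entries of $\mu'$ in decreasing order.
$$\begin{array}{c|l|l|l}
&\text{case}&\mu'&B\\ \hline
1&n=3&(m+2,0,-2)&(0)\\
2&m\le1,\ n\geq m+4&(1^{m+2},0^{n-m-4},-1,-1)&(1,-1)\\
3&m=1,\ n=4&(2,1,-1,-1)&(1,-1)\\
4&m=2,\ n=4,5&(2,1,0^{n-3},-1)&(1,0)\\
5&m=2,\ n\geq6&(1^3,0^{n-4},-1)&(1,0,0)\\
6&m=3,\ 6\le n\le8,\ N>0&(1^4,0^{n-5},-1)&(1,0)\\
7&m=3,\ 6\le n\le8,\ N=0&(2,1,0^{n-2})&(1,0)\\
8&m=3,\ n\geq9&\omega_3&(1,0,0)\\
9&m\geq4&\omega_m&(1,0)
\end{array}$$

We check that $\mu'\pc\mu$.
In row 1, neither $\mu+\omega_3$ nor $\mu^*+(m+1)\omega_3$ satisfies (b), so $\mu_3\le-2$ and $\mu_1\geq m+2$.
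The failure of (c) gives $\mu_1\geq 1$, and also $N\geq2$ in rows 2, 3 and $N\geq1$ in rows 4, 5.
We have $\mu_1\geq2$ in row 7, since $\mu\ne\omega_3$. The same holds in rows 3, 4, since otherwise $\mu^*+\omega_n$ satisfies (c) or (d).
Now rows 2--9 follow from
$$\mu_1+\cdots+\mu_t\geq\min(\mu_1+t-1,\ m+N,\ m+n-t),$$
where the three terms correspond to $\mu_t>0$, $\mu_t=0$ and $\mu_t<0$.

The word $A$ is decreasing and not constant, hence primitive, and $B$ is primitive.
In rows 1--3 the constant terms of the values show that $A$ and $B$ are linked.
If $B=(1,0)$, then $\min B+1=1+\ep+\ep^3+\cdots$ and $\max B-1=\ep^2+\cdots$, while $A$ begins with $2$ or $1,1,1$ and ends with $-1$ or $0,0,0$.
If $B=(1,0,0)$, then $\min B+1=1+\ep^2+\cdots$ and $\max B-1=\ep^3+\cdots$, while $A$ begins with $1,1$ and ends with $-1$ or $0,0,0,0$.
So $A$ and $B$ are linked in every row.
\end{proof}

\begin{rema}
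\label{correction}
Let $n=3$ and $\mu=5\omega_1$.
Every dominant $\mu'\pc\mu$ other than $\mu$ satisfies $\mu'\pc3\omega_1+\omega_2$, and $3\omega_1+\omega_2$ is in the list of \cite{Shi24}.
The remaining elements of $\SAdm(\mu)$ are $w=\vp^\mu y$ with $y\in\{1,s_1,s_1s_2\}$.
They have positive Coxeter part, because $y^{-1}\in\LP(w)$.
So a correct list containing $3\omega_1+\omega_2$ must contain $5\omega_1$, and dually $5\omega_2$.
\end{rema}

The rest of the paper proves the geometric part of Theorem \ref{main}, in the following precise form.

\begin{theo}
\label{geometric structure}
Let $(\GL_n,\mu)$ be of positive Coxeter type, and let $w\in\SAdm(\mu)_0$.
The irreducible components of $X_w(b)$ form one $\J$-orbit. There are a component $Y(w)$ and a parahoric subgroup $P_w\subset G(L)$ with the following properties.
\begin{itemize}
\item $\pi(X_w(b))=\bigsqcup_{j\in\J/\J\cap P_w}j\pi(Y(w))$.
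\item $\pi(Y(w))\cong Y(w)$ is the product of a Deligne-Lusztig variety of Coxeter type with an affine space.
\item The sets $j\pi(Y(w))$ are $\J$-strata of $X_{\pc\mu}(b)$.
\end{itemize}
\end{theo}

\section{The Case of the Affine Flag Variety}
\label{flag}
The results of this section do not depend on the classification.

\subsection{Counting Folds}
Fix a reduced expression $w=r_1\cdots r_\ell b$ with $r_k\in\tS$.
Let $g\in X_w(b)\cap IzI/I$, where $z\in\tW$.
There is a unique gallery $g=g_0,g_1,\ldots,g_\ell=\theta(g)$ with $\inv(g_{k-1},g_k)=r_k$.
Put $z_k=\inv(1,g_k)$.
Then $z_0=z$, $z_\ell=bzb^{-1}$ and $z_k\in\{z_{k-1}r_k,z_{k-1}\}$.
We call $k$ a \emph{fold} of $g$ if $z_k=z_{k-1}$.

Deleting the letters $r_k$ at the folds turns $w$ into $z^{-1}z_\ell b=z^{-1}bz$.
So if there are $f$ folds, then
\begin{equation}
\label{unfold}
z^{-1}bz=t_1\cdots t_fw
\end{equation}
for some reflections $t_i$, with $t_1=r_1$ if $1$ is a fold.
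Counting cycles, we get
\begin{equation}
\label{many folds}
f\geq d-\cyc(w).
\end{equation}

The next lemma combines Deodhar's decomposition \cite{Deodhar85} with Lang's theorem. This way of computing dimensions is known from \cite[Theorem 11.3.1]{GHKR10} and \cite{MST15}.

\begin{lemm}
\label{folds}
The set $Z$ of points of $X_w(b)$ with the same sequence $(z_k)$ as $g$ is locally closed in $IzI/I$, of pure dimension $(\ell(w)+f)/2$.
\end{lemm}
\begin{proof}
Consider the variety $E$ of galleries $h_0=z,h_1,\ldots,h_\ell$ with $\inv(h_{k-1},h_k)=r_k$ and $h_k\in Iz_kI/I$.
Given $h_{k-1}$, the choices for $h_k$ form an affine line if $z_k>z_{k-1}$, a point if $z_k<z_{k-1}$, and a punctured affine line at a fold.
As $\ell(z_\ell)=\ell(z_0)$, the first two possibilities occur equally often.
Thus $E$ has pure dimension $(\ell(w)+f)/2$.
Since the expression is reduced, $h_\ell$ embeds $E$ in $Iz_\ell I/I$ as a locally closed subvariety.

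Let $\bar I$ be the quotient of $I$ by a $\theta$-stable congruence subgroup acting trivially on $IzI/I$ and $Iz_\ell I/I$. Define
$$\alpha\colon\bar I\to IzI/I,\quad i\mapsto iz,\qquad\qquad\beta\colon\bar I\to Iz_\ell I/I,\quad i\mapsto i^{-1}\theta(i)z_\ell.$$
By Lang's theorem, both maps are (perfectly) smooth and surjective. They have the same relative dimension.
Translating galleries by $i^{-1}$ shows that $\alpha^{-1}(Z)=\beta^{-1}(E)$, and the lemma follows.
\end{proof}

\subsection{Reduction of Unimodal Elements}
The idea that the positive Coxeter condition survives Deligne-Lusztig reduction is due to \cite{SSY23}. Here is a direct proof of what we need.

\begin{lemm}
\label{stable}
Let $w\in W_ab$ be unimodal, and let $s\in\tS$ with $\ell(sws)\le\ell(w)$.
Then $sws$ is unimodal. If $\ell(sws)<\ell(w)$, then $X_{sw}(b)=\emptyset$.
\end{lemm}
\begin{proof}
We may assume $sws\ne w$. We may also assume $ws<w$: this is automatic for the second assertion, and for the first we can replace $w$ by $w^{-1}$.
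Let $s$ exchange $k$ and $l=k+1$, and put $k'=w^{-1}(k)$ and $l'=w^{-1}(l)$. We use the same letters for the residues.
Since $k\lhd_wl$, all four lie in one cycle $C$. Fix a unimodal order $<$ on $C$ extending $\lhd_w$.
The cycle is the disjoint union of the arcs
$$A=\{k,w(k),\ldots,l'\},\qquad B=\{l,w(l),\ldots,k'\}.$$

We claim that if $l'<k'$, then all of $A$ precedes all of $B$.
Regard $C$ as a polygon, and extend the rank function of $<$ linearly along the edges. This function is strictly monotone on both paths from its minimum to its maximum.
Move two points simultaneously along the edges from $k'$ to $k$ and from $l'$ to $l$.
As $l'<k'$ and $k<l$, they are at the same level at some intermediate time.
They then cut the polygon into the part below this level and the part above it.
The two parts have vertex sets $A$ and $B$, and $k<l$ proves the claim.

Suppose $\ell(sws)<\ell(w)$. Then $sw<w$, so $l'\lhd_wk'$ and the claim applies.
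The sets $A$ and $B$ are cycles of $sw$, and every inversion of $sw$ is an inversion of $w$.
So the only possible arrow of $\Gamma_{sw}$ is $A\to B$.
It is present, because $sws<sw$ gives $k\lhd_{sw}l$.
Thus $X_{sw}(b)=\emptyset$ by Lemma \ref{graph} (ii).

For the first assertion, write $i\lhd'j$ if $s(i)\lhd_{sws}s(j)$.
The map $s$ carries inversions of $ws$ to inversions of $w$, and $sws$ has at most one more inversion than $ws$ up to translation.
So the only relation of $\lhd'$ which may fail for $\lhd_w$ is $k'\lhd'l'$.
It suffices to find a unimodal order on $C$ extending $\lhd'$.
The old order works unless $k'\lhd'l'$ and $l'<k'$.
In that case the claim shows that $k'\lhd'l'$ is the only relation from $B$ to $A$.
By transitivity of $\lhd'$, the element $l'$ is $\lhd'$-maximal in $A$, and $k'$ is $\lhd'$-minimal in $B$.
Hence the order
$$A\setminus\{l'\},\quad k',\quad l',\quad B\setminus\{k'\},$$
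with the old order inside the two outer blocks, extends $\lhd'$.
Removing the end $l'$ of $A$ from a subarc of $A$ leaves an arc, and likewise for $k'$ and $B$. The set $(A\setminus\{l'\})\cup\{k'\}$ is also an arc.
So the new order is unimodal.
\end{proof}

\begin{lemm}
\label{end point}
For $w\in W_ab$ we have $\ell(w)\geq d-\cyc(w)$.
If equality holds, then $w$ is $\sigma$-Coxeter and $\supp_\sigma(w)\neq\tS$.
Equality holds if $w$ is unimodal and of minimal length in its conjugacy class.
\end{lemm}
\begin{proof}
Each letter of a reduced expression $w=s_{a_1}\cdots s_{a_\ell}b$ changes the number of cycles by one. This gives the inequality.
In the case of equality each letter joins two cycles, so the edges $\{a_k,a_k+1\}$ form a forest on $\Z/d$.
The $a_k$ are then distinct modulo $d$, and there are fewer than $d$ of them.

Let $w$ be unimodal with cycles $C_1,\ldots,C_r$.
By (\ref{displacement}) we have $\sum_{i\in C_k}(w(i)-i)=m|C_k|$.
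The left side is divisible by $n$, so $|C_k|=d_kn/d$ for integers $d_k$ with sum $d$.
Let $v$ be a product of the $d-r$ reflections $s_a$ with $0<a<d$ and $a\notin\{d_1,d_1+d_2,\ldots\}$.
The cycles of $vb$ have the same lengths and the same displacement sums as those of $w$.
These data determine a conjugacy class in the wreath product $\tW=\Z\wr W_0$.
So $w$ is conjugate to an element of length $d-r$.
\end{proof}

Let $w\in W_ab$ be unimodal.
Choose a sequence of conjugations as in Theorem \ref{minimal}, omitting trivial steps. We take it to be empty if $w$ already has minimal length.
All its members are unimodal by Lemma \ref{stable}.
By Lemma \ref{end point}, Proposition \ref{spherical} applies to the last member $w_{\min}$. It gives a parahoric subgroup $P$ and a Deligne-Lusztig variety $Y_{\min}\subseteq P/I$ of Coxeter type.
By Lemma \ref{stable} and Proposition \ref{reduction}, we obtain a $\J$-equivariant map $X_w(b)\to X_{w_{\min}}(b)$ composed of isomorphisms and $\A^1$-bundles.
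Let $Y(w)$ be the inverse image of $Y_{\min}$.
It is irreducible, and
\begin{equation}
\label{components}
X_w(b)=\bigsqcup_{j\in\J/\J\cap P}jY(w),\qquad\dim Y(w)=\frac{\ell(w)+d-\cyc(w)}2,
\end{equation}
where the $jY(w)$ are open and closed.
Indeed, the dimension formula holds for $w_{\min}$, and each $\A^1$-bundle raises the dimension by $1$ and the length by $2$.

\begin{prop}
\label{one cell}
Let $w\in W_ab$ be unimodal.
\begin{enumerate}[(i)]
\item Every point of $X_w(b)$ has exactly $d-\cyc(w)$ folds, for any reduced expression of $w$.
\item For each $j\in\J$, the function $\inv(j,-)$ is constant on $Y(w)$.
\item $Y(w)$ is the product of $Y_{\min}$ with an affine space.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g\in j^{-1}Y(w)\cap IzI/I$ have $f$ folds.
Since $j^{-1}Y(w)$ is open in $X_w(b)$, Lemma \ref{folds}, (\ref{many folds}) and (\ref{components}) give
$$\dim\bigl(j^{-1}Y(w)\cap IzI/I\bigr)\geq\frac{\ell(w)+f}2\geq\dim Y(w).$$
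So equality holds throughout, which proves (i).
Moreover, every Schubert cell which meets the irreducible variety $j^{-1}Y(w)$ contains a dense open subset of it.
Only one cell can do so, which proves (ii).

The projection $G(L)\to G(L)/I$ has a section over each Schubert cell, so the bundle in Proposition \ref{reduction} (ii) is trivial there, as observed in \cite{Shi24}.
Now (iii) follows from (ii), applied with $j=1$ to each member of the sequence.
\end{proof}

\subsection{Height Functions}
\label{height section}
To tell strata apart, we need some information on the cell containing $Y(w)$.
A \emph{height function} for $w\in W_ab$ is a map $\eta\colon\Z\to\Z$ such that
$$\eta(i+n)=\eta(i)+n,\qquad\eta(w(i))=\eta(i)+m.$$
If one exists, the others are obtained by adding a constant on each cycle.

Let $w$ be unimodal with $\cyc(w)=1$.
Then $\ell(w_{\min})=d-1$, so $P$ is the common stabilizer of the lattices $\Lambda_{a+kd}$, $k\in\Z$, for some $a$.
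Put $\eta_P(i)=d\lfloor(i-a)/d\rfloor$.

\begin{lemm}
\label{height}
If $Y(w)\subseteq IzI/I$, then $\eta_P\circ z$ is a height function for $w$.
\end{lemm}
\begin{proof}
The function $\eta_P$ is a height function for $b$, and it is invariant under the Weyl group of $P$. This proves the lemma for $w_{\min}$.
It remains to show that the assertions for two neighbors $w$ and $sws$ in the sequence are equivalent. We name them so that $sw<w$, and let $z$ and $z'$ index their cells.
By Proposition \ref{reduction}, $z'\in\{zs,z\}$.
A function $\eta$ is a height function for $w$ if and only if $\eta\circ s$ is one for $sws$. This settles the case $z'=zs$.

If $z'=z$, it suffices to show that the height functions for $w$ are $s$-invariant.
Take a reduced expression of $w$ beginning with $s$. Then $1$ is a fold of every point of $Y(w)$.
By (\ref{unfold}) and Proposition \ref{one cell} (i), we have $w=t_{d-1}\cdots t_1w'$ with $w'=z^{-1}bz$ and $t_1=s$.
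Each $t_k$ must join two cycles, so the $t_k$ are the edges of a tree on the $d$ cycles of $w'$.
Now $z$ is a height function for $w'$.
Adjusting the constants along the tree, we obtain a height function $\eta$ for $w'$ with $\eta\circ t_k=\eta$ for all $k$.
It is an $s$-invariant height function for $w$, and any other differs from it by a constant.
\end{proof}

\section{The Case of the Affine Grassmannian}
\label{grassmannian}
Let $w\in\SW\cap W_ab$ be unimodal.
By Proposition \ref{one cell} (ii), $\pi(Y(w))$ lies in a single $\J$-stratum $\cS_w$ of $G(L)/K$.
Let $H_w$ be the stabilizer of $\cS_w$ in $\J$.
It contains $\J\cap P$. It fixes $M^+$ and $M^-$ for $M\in\cS_w$, so it is compact.

If $w=b$, then $\cS_w=\pi(Y(w))=\{\Lambda_1\}$, and we put $P_w=K$.
If $w\ne b$, then $w$ has inversions, and they all lie in one cycle $C$.
Indeed, $i\lhd_{w^{-1}}j$ implies $n\lhd_{w^{-1}}j$ by Lemma \ref{dictionary}, so $i$ and $j$ lie in the cycle of $n$.

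\subsection{The Case of Several Cycles}
\label{several}
Assume $w\neq b$ and $\cyc(w)>1$.
Let $D$ be the non-empty set of integers whose residue is not in $C$.
No inversion involves an element $i\in D$, so $w(i)=i+m$ by (\ref{displacement}). Thus $D+d=D$.
It follows that $wb^{-1}$ fixes each $i\in D$ and preserves $\Z_{>i}$, so that
\begin{equation}
\label{gap}
s_{i-1},s_i\notin\supp_\sigma(w)\qquad(i\in D).
\end{equation}
Comparing the dimensions in Proposition \ref{spherical} and (\ref{components}) gives $\ell(w)=d-\cyc(w)$.
By Lemma \ref{end point}, $w=w_{\min}$ is $\sigma$-Coxeter.
Its only left descent is $s_0$, so
\begin{equation}
\label{hook}
w=s_0(s_{-1}\cdots s_{1-k})(s_1\cdots s_{l-1})b
\end{equation}
for some $k,l\geq1$.
The interval $[1-k,l]$ avoids $D$ by (\ref{gap}), so $k+l<d$.
Let $P_w\supseteq P$ be the common stabilizer of $\Lambda_{1-k}$ and $\Lambda_{l+1}$.

\begin{lemm}
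\label{stabilizer several}
The group $H_w$ equals $\J\cap P_w$ and stabilizes $\pi(Y(w))$. It is not a maximal compact subgroup of $\J$.
The $\J$-orbit of $\cS_w$ determines $k$ and $l$.
\end{lemm}
\begin{proof}
Each $M\in\pi(Y(w))$ lies between $\Lambda_{l+1}$ and $\Lambda_{1-k}$. It corresponds to an $l$-dimensional subspace of the $(k+l)$-dimensional space $V=\Lambda_{1-k}/\Lambda_{l+1}$.
As $\theta^{n/d}=\sigma^{n/d}$, the group $\J\cap P_w$ acts on $V$ through $\GL_{k+l}(\F_{q^{n/d}})$.
The subgroup $\J\cap P$ already maps onto this finite group. Indeed, if $h\in\GL_{k+l}(\cO)$ acts on $e_{1-k},\ldots,e_l$ and is fixed by $\sigma^{n/d}$, then $h\theta(h)\cdots\theta^{n/d-1}(h)$ lies in $\J\cap P$ and acts on $V$ as $h$ does.
Hence $\J\cap P_w$ stabilizes $\pi(Y(w))$, and so lies in $H_w$.

The lattices $M^\pm$ also lie between $\Lambda_{l+1}$ and $\Lambda_{1-k}$, and they are stable under $\J\cap P$.
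This group acts irreducibly on $V$, so $M^+=\Lambda_{1-k}$ and $M^-=\Lambda_{l+1}$.
Thus $H_w\subseteq P_w$, and $k$ and $l$ are the lengths of $M^+/M$ and $M/M^-$.
Finally, the product of the $s_a$ with $a\equiv l\pmod d$ lies in $\J$, fixes $\Lambda_{1-k}$ and moves $\Lambda_{l+1}$. So $H_w$ is not maximal compact.
\end{proof}

\subsection{The Case of One Cycle}
Assume $w\neq b$ and $\cyc(w)=1$, and put $P_w=P$.
Let $\eta$ be a height function for $w$.
By the \emph{heights} of $w$ we mean the multiset $\{\eta(1),\ldots,\eta(n)\}$, taken up to translation.
They can be read from the word of $w$, because $w^{-1}(i)=c(i)-n\lambda_i$ gives
\begin{equation}
\label{steps}
\eta(c(i))=\eta(i)+n\lambda_i-m.
\end{equation}
For $d=1$ they play the role of the semi-modules of de Jong and Oort \cite{dJO00}.

\begin{lemm}
\label{stabilizer one}
The group $H_w$ equals $\J\cap P_w$ and is a maximal compact subgroup of $\J$.
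The $\J$-orbit of $\cS_w$ determines the heights of $w$.
\end{lemm}
\begin{proof}
We have $\J\cong\GL_d(\Delta)$ for a division algebra $\Delta$ over $F$, and $\J\cap P$ corresponds to $\GL_d(\cO_\Delta)$.
This subgroup is maximal compact, with normalizer $\tau^{d\Z}(\J\cap P)$.
Hence $H_w=\J\cap P$, and the rational lattices fixed by $H_w$ are exactly the $\Lambda_{a+kd}$ of \S\ref{height section}.
So the $\J$-orbit of $\cS_w$ determines, up to a shift in $k$, the lengths $N_k$ of the modules
$$(M\cap\Lambda_{a+kd})/(M\cap\Lambda_{a+(k+1)d}),\qquad M\in\cS_w.$$
Take $M\in\pi(Y(w))\subseteq Iz\Lambda_1$.
Then $N_k=\#\{i\geq1\mid\eta(i)=kd\}$ for $\eta=\eta_P\circ z$, which is a height function by Lemma \ref{height}.
The multiplicity of $kd$ among $\eta(1),\ldots,\eta(n)$ is $N_k-N_{k-n/d}$.
\end{proof}

\begin{lemm}
\label{heights determine}
If $(\GL_n,\mu)$ is of positive Coxeter type, then an element of $\SAdm(\mu)$ with one cycle is determined by its heights.
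\end{lemm}
\begin{proof}
By Lemma \ref{dictionary} it suffices to recover its word.
If $d=1$, then (\ref{steps}) shows that the heights are distinct modulo $n$ and that $\eta(c(i))\equiv\eta(i)-m\pmod n$. This recovers their cyclic order, and hence the letters.

Let $d>1$.
Equivalence of cocharacters changes the heights at most by a sign, so we may assume one of (a)--(d) in Theorem \ref{classification theorem}. The possible primitive words are as follows.
\begin{itemize}
\item $n=2$. The word $(\lambda_1,\lambda_2)$ has sum $m$, and its two heights differ by $|\lambda_1-\lambda_2|$.
\item $m=0$. The word is $(1,0^{k-1},-1,0^{n-k-1})$, and its largest height occurs $k$ times.
\item $m=2$. The word is $A_{n-l,l}$, and its extreme heights differ by $2(l-1)$.
\item $m=n=3$. The words $300$, $210$, $201$ have heights $3$ times $\{0,1,2\}$, $\{0,1,1\}$, $\{0,0,1\}$ respectively.
\item $m=3$, $n=6$. The words $111000$, $110100$, $110010$ have heights $3$ times $\{0,1,1,2,2,3\}$, $\{0,1,1,1,2,2\}$, $\{0,0,1,1,1,2\}$ respectively.
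\end{itemize}
In each case the heights determine the word.
\end{proof}

\subsection{Proof of Theorem \ref{geometric structure}}
The double coset computation in the next lemma is that of \cite[Lemma 5.4]{HNY22} and \cite[Lemma 2.1]{Shi23}.

\begin{lemm}
\label{projection}
For unimodal $w\in\SW\cap W_ab$, the set $\pi(Y(w))$ is locally closed, and $\pi$ maps $Y(w)$ isomorphically onto it.
\end{lemm}
\begin{proof}
We may assume $w\ne b$.
Let $g\in X_w(b)$ and $g'\in X_{w'}(b)$ have the same image under $\pi$, where $w'\in W_ab$ is arbitrary. Put $u=\inv(g',g)\in W_0$.
The element $g'^{-1}b\sigma(g)$ lies in $IuIwI=IuwI$ and in $Iw'IuI$.
So $uw=w'u'$ for some $u'\le u$.
As $\ell(uw)=\ell(u)+\ell(w)$, we get $\ell(w')\geq\ell(w)$. If $w'=w$, we get $u'=u$ and so $uw=wu$.

Write $Y=Y(w)$. Its closure $\overline Y$ is projective, and $\overline Y\setminus Y$ is a closed subset of $\bigcup_{w'<w}X_{w'}(b)$.
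By the above, $\pi(Y)$ and $\pi(\overline Y\setminus Y)$ are disjoint.
Hence $\pi(Y)$ is locally closed and $Y\to\pi(Y)$ is proper.

It remains to prove injectivity, so let $g,g'\in Y$.
Then $u$ commutes with $w$, so it preserves the letters, commutes with $c$, and preserves the values $x_i$.
It therefore preserves $\lhd_{w^{-1}}$, and hence the cycle $C$. By primitivity it fixes $C$ pointwise.
If there are other cycles, then $Y\subseteq P/I$ by \S\ref{several}, so $u$ lies in the Weyl group of $P$ and fixes them pointwise by (\ref{gap}).
Thus $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric structure}]
All elements of $\SAdm(\mu)_0$ are unimodal by Lemma \ref{graph} (iii).
Transitivity on the components is (\ref{components}). The product structure follows from Proposition \ref{one cell} (iii) and Lemma \ref{projection}.
By Lemmas \ref{stabilizer several} and \ref{stabilizer one}, the group $\J\cap P_w$ stabilizes $\pi(Y(w))$ and is the full stabilizer of $\cS_w$.
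So the sets $j\pi(Y(w))$, for $j\in\J/\J\cap P_w$, lie in distinct $\J$-strata. By (\ref{components}) they cover $\pi(X_w(b))$.

In view of (\ref{EO}), it remains to see that the $\J$-orbit of $\cS_w$ determines $w\in\SAdm(\mu)_0$.
The translates of $\cS_b$ are the single points of $\pi(X_b(b))$, so this orbit arises only from $w=b$.
Let $w\neq b$. Then $\cyc(w)=1$ if and only if $H_w$ is maximal compact.
If $\cyc(w)=1$, Lemmas \ref{stabilizer one} and \ref{heights determine} recover $w$.
If $\cyc(w)>1$, Lemma \ref{stabilizer several} and (\ref{hook}) recover $w$.
This proves Theorem \ref{geometric structure}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
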